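# Magnetic susceptibility of a spin 1/2 antiferromagnet with finite chains: exact bounds at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that removing one site from an open spin 1/2 Heisenberg chain with arbitrary antiferromagnetic couplings raises its susceptibility by at most that of one free spin, at every temperature. This bound is optimal. For the uniform chain, we prove that the finite-size correction to the susceptibility is bounded on both sides by a Curie term, uniformly in length and temperature. This gives closed bounds for a chain with any concentration of random vacancies. The formula proposed for NaV₂O₅ by Mila, Millet and Bonvoisin turns out to be correct within a universal factor, but not in its approach to the Curie law. Combined with the known field-theoretical scaling law, the bounds yield a formula whose relative error vanishes in the dilute limit uniformly in temperature.

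---

The low-temperature upturn in the susceptibility of NaV₂O₅ was attributed by Mila, Millet and Bonvoisin [1] to defects that cut the spin chains into finite pieces. Such pieces have since been studied in several other compounds [2,3]. In the model of Ref. [1], a piece behaves as an infinite chain above a crossover temperature and, on average, as half a free spin below it. For a concentration $\rho$ of random defects, and without the Weiss and Van Vleck corrections, its result can be written

$$\chi_{\rm MMB}=\frac{\rho}{8T}+\chi_\infty\exp\Big(-\frac{\rho}{8T\chi_\infty}\Big).\tag{1}$$

Here $\chi_\infty(T)$ is the susceptibility per site of the infinite chain, and $k_B=g\mu_B=1$. The accuracy of this model was left as an open question.

Much more is now known. Field theory gives the susceptibility $\chi_N$ of $N$ spins in the limit $N\to\infty$ at fixed $NT$ [4]. Wessel and Haas estimated the contribution of the even pieces from their gaps [5]. The ends of a long chain give a term $1/[12T\ln(T_0/T)]$ [6], and the limit $N\to\infty$ at fixed $T$ is accessible to the Bethe ansatz [7]. The most complete theory, due to Sirker et al. [2], adds the leading correction to scaling. With one fitted length, it reproduces Monte Carlo data for $N\gtrsim10$ and $T\lesssim0.1J$. These results all concern limiting regimes of the uniform chain, and none comes with an error bound valid for all $N$ and $T$.

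In this Letter, we prove such bounds. We consider the open chain

$$H=\sum_{i=1}^{N-1}J_i\,\vec S_i\cdot\vec S_{i+1}-h\sum_{i=1}^N S_i^z,\qquad J_i\ge0 ,\tag{2}$$

and its total susceptibility at $h=0$. Suppose that removing one site splits a chain $\Lambda$ into two pieces $A$ and $B$, possibly empty. *For all couplings and all temperatures,*

$$\chi_A+\chi_B\le\chi_\Lambda+\frac1{4T}.\tag{3}$$

*If all $J_i=J$, there is a number $C$, independent of $N$, $T$ and $J$, such that*

$$-\frac CT\le\chi_N-(N+1)\chi_\infty\le\frac1{4T}.\tag{4}$$

The constant $1/4$ cannot be lowered. An odd chain has a doublet ground state [8], so it is reached as $T\to0$ in Eq. (3) when $A$ and $B$ are odd, and in Eq. (4) when $N$ is odd.

The proof rests on a simple picture. The quantity $4T\chi$ is the mean number of world lines that wind around imaginary time. These lines separate rings of two alternating colours. Reconnecting a piece to the rest of the chain pushes its last ring outwards, and this can only make more room for the lines behind it.

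To make this precise, we use the loop representation of Aizenman and Nachtergaele [9]. By continuity we may assume $J_i>0$. Up to a factor independent of $h$, the partition function is

$$Z(h)=\lim_{m\to\infty}{\rm Tr}\,e^{hS^z/T}\Big[\prod_i\Big(1+\frac{J_iP_i}{mT}\Big)\Big]^m,$$

where $P_i=\frac14-\vec S_i\cdot\vec S_{i+1}$. After a rotation of every other spin by $\pi$ about the $z$ axis, $2P_i=\sum_{\sigma,\sigma'}|\sigma,-\sigma\rangle\langle\sigma',-\sigma'|$.

Draw each site as a line going around a cylinder, and each factor of the product as a *tile* between lines $i$ and $i+1$. A tile either lets both lines through, with weight 1, or carries a *bridge*, with weight $J_i/2mT$. A bridge joins the two lines to each other below it, and again above it. Every configuration is then a set of $\ell$ disjoint loops, of which $W$ wind once around the cylinder and the others are contractible.

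Summing over spins gives a factor 2 for a contractible loop and $2c$ for a winding loop, where $c=\cosh(h/2T)$. Give a configuration with $n_i$ bridges on bond $i$ a probability proportional to $2^\ell\prod_i(J_i/2mT)^{n_i}$. Then, as $m\to\infty$,

$$R\equiv\frac{Z(h)}{Z(0)}=\langle c^{W}\rangle,\qquad T\chi=\tfrac14\langle W\rangle .\tag{5}$$

Note that $W\le N$ and that $W$ has the parity of $N$. Since $R$ is a polynomial in $c$, the law of $W$ converges. We therefore argue at finite $m$, and take the limit at fixed chain lengths.

The lines divide the cylinder into columns $0,\dots,N$, column $i$ lying just to the right of line $i$. Paint them alternately black and white. A bridge in column $i$ cuts this column and joins columns $i-1$ and $i+1$. Each tile thus connects either two black pieces or two white pieces, and we call it black or white accordingly. The loops are the boundaries between black and white clusters.

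A *circuit* is a simple closed path around the cylinder that passes, through tiles, between pieces of one colour. It is *open* if all these tiles have that colour. Columns $0$ and $N$ count as open circuits. We need two standard properties.

(i) Turning a tile from white to black raises $\ell$ by one if its two black pieces were already connected, and lowers $\ell$ by one otherwise. The conditional probability that a tile is black therefore increases with the set of other black tiles. By the Holley and FKG inequalities [10], conditioning some tiles to be black, or making their prescribed states blacker, makes the law of the others blacker. This means that the two laws can be coupled so that no black tile turns white.

(ii) Loops do not cross an open circuit $\gamma$. Given that $\gamma$ is open, its two sides are therefore independent, with laws that depend only on $\gamma$.

Let $W(\gamma)$ be the number of winding loops to the left of $\gamma$, given that $\gamma$ is open. If $\gamma$ is column $n$, this is the variable $W$ of the isolated chain formed by the first $n$ sites. We write $X\preceq Y$ if ${\rm Prob}(X\ge k)\le{\rm Prob}(Y\ge k)$ for all $k$. The basic comparison is the following.

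*If $\gamma$ and $\gamma'$ have the same colour and $\gamma$ lies nowhere to the right of $\gamma'$, then*

$$W(\gamma)\preceq W(\gamma').\tag{6}$$

Arguments of this type are familiar from the study of random height functions [11]. To prove Eq. (6), take $\gamma$ black and let $\eta$ be the rightmost open white circuit to its left. If there is none, no winding loop lies to the left of $\gamma$. Otherwise exactly one lies between $\eta$ and $\gamma$, since a second one would be bordered by a white circuit further to the right. Whether a given circuit is the rightmost one does not depend on the tiles to its left. Hence, by (ii),

$${\rm Prob}[W(\gamma)\ge k+1]=\sum_\eta{\rm Prob}(\eta)\,{\rm Prob}[W(\eta)\ge k].\tag{7}$$

The same holds for $\gamma'$, with a white circuit $\eta'$. By (ii), the law to the left of $\gamma$ is obtained from the law to the left of $\gamma'$ by conditioning $\gamma$ to be open. By (i), it is blacker. In the corresponding coupling, $\eta$ is open in both configurations whenever it exists. So $\eta'$ then exists too, and lies nowhere to the left of $\eta$.

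Equation (7) now proves Eq. (6) by induction on $k$, for both colours at once, the case $k=0$ being trivial. The proof is unchanged if left and right are interchanged, or if column 0 is replaced by any fixed open circuit.

We can now remove a site, say site $n+1$. The piece $A$ ends at column $n$, which we may take to be black. The piece $B$ then starts at the white column $n+1$. In a configuration of $\Lambda$, define:

- $\eta$, the rightmost open white circuit to the left of column $n$, and $a$, one plus the number of winding loops to the left of $\eta$;
- $\xi$, the leftmost open black circuit to the right of column $n+1$, and $b$, one plus the number of winding loops to the right of $\xi$.

We set $a=0$ or $b=0$ if the circuit does not exist. Equivalently, $a$ and $b$ count the winding loops of $A$ and $B$ after the bridges touching site $n+1$ have been erased. Since $\eta$ and $\xi$ have opposite colours, at least one winding loop separates them. Thus $W_\Lambda\ge a+b-1$, and this remains true if $a$ or $b$ vanishes.

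Fix all tiles in the columns $\ge n$, which fixes $b$. The isolated chain $A$ corresponds to making all these tiles black. By (i), the actual law in $A$ is whiter, so $\eta$ can be coupled to lie at least as far to the right as in the isolated chain. Equations (6) and (7) give $a\succeq W_A$, whatever the value of $b$. In the same way $b\succeq W_B$. Therefore

$$W_\Lambda\succeq W_A+W_B-1,\tag{8}$$

where $W_A$ and $W_B$ are the independent variables of the isolated pieces. Taking the mean proves Eq. (3). Taking the mean of $c^W$ gives $R_AR_B\le c\,R_\Lambda$ in any field.

From now on the couplings are uniform. A chain of $k(N+1)-1$ sites is cut into $k$ pieces of length $N$ by removing $k-1$ sites. Applying the last two inequalities repeatedly and letting $k\to\infty$, we obtain the upper bound in Eq. (4), together with

$$R_N\le c\,\zeta^{N+1},\qquad \zeta=e^{[f(0)-f(h)]/T}\le e^{h^2/8JT}.\tag{9}$$

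Here $f$ is the free energy per site of the infinite chain. The last inequality is Gaussian domination [12] for a uniform field.

The lower bound in Eq. (4) requires one external theorem. Euler's formula shows that, for $m\to\infty$, the clusters of either colour form the quantum random-cluster model with $q=4$, cut rate $J/4$ and link rate $J$. This is its critical point.

Duminil-Copin, Li and Manolescu proved the box-crossing property for this model (Ref. [13], Theorem 1.5 and Sec. 5). Measure time in units of $1/J$, and take a rectangle of given aspect ratio and any sufficiently large size. It is crossed by an open path, in the space or the time direction, with a probability bounded below independently of its size. This holds for any boundary condition imposed at a distance proportional to that size. We use this theorem only in the form

$${\rm Prob}(W_n\ge2)\ge\exp\Big[-C_0\Big(1+\frac J{nT}\Big)\Big],\qquad n=2,4,\dots,\tag{10}$$

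with a universal constant $C_0$.

To obtain Eq. (10), note that for even $n$ both edges are black, so $W_n\ge2$ means that there is an open white circuit. For large $n\le J/T$, such a circuit is produced by crossings of $O(J/nT)$ overlapping rectangles of size proportional to $n$. By the FKG inequality, their joint probability is at least the product of their probabilities. Longer chains reduce to this case by Eq. (6). If $n$ or $J/T$ is bounded, it suffices that column 1 carry no bridge, which has probability at least $e^{-J/T}$.

Now take a chain of $N+M+3$ sites, and let $X$ be the number of winding loops that visit the site $s=N+2$. Define $a$ and $b$ as above with respect to this site. At most $a$ winding loops lie entirely to the left of $s$, and at most $b$ entirely to its right. The circuit $\eta$ has the colour of column $N$ and lies nowhere to its right, so Eq. (6) gives $a\preceq1+W_N$. Likewise $b\preceq1+W_M$, and

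$$\langle W_{N+M+3}\rangle\le\langle W_N\rangle+\langle W_M\rangle+2+\langle X\rangle.\tag{11}$$

It remains to bound $\langle X\rangle$ by a universal constant. Let $r$ be the smallest even integer not less than $J/T$. By (i) and Eq. (10), a block of $r$ sites contains an open circuit with probability at least $p_0=e^{-2C_0}$, whatever the tiles outside it. A loop through $s$ that goes further than $jr$ from $s$ crosses $j$ disjoint blocks on one side, and none of these can contain an open circuit. Such a loop therefore exists with probability at most $2(1-p_0)^j$.

Let $Y_j$ be the number of winding loops contained in the window of sites within a distance $(j+1)r$ of $s$. Sorting the loops by how far they reach and using the Schwarz inequality,

$$\langle X\rangle\le\sum_{j\ge0}\big[2(1-p_0)^j\langle Y_j^2\rangle\big]^{1/2}.\tag{12}$$

Let the window have $n$ sites. On each side, take its outermost open circuit of the colour opposite to that of the bounding column. At most two of the $Y_j$ loops fail to lie between these two circuits. Conditioning on them and applying Eq. (6) once on each side gives $Y_j\preceq2+W_{n-2}$.

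Equation (9) with $h=2T$ gives

$${\rm Prob}(W_n\ge k)\le(\cosh1)^{1-k}\,e^{(n+1)T/2J}.$$

For $T\le J$ we have $rT/J\le3$, so $\langle Y_j^2\rangle^{1/2}$ is at most a universal constant times $j+1$. For $T>J$ the same follows from $r=2$ and $Y_j\le n$. The series (12) is thus bounded by a universal number $X_0$.

Equation (11) now says that $\langle W_N\rangle+2+X_0$ is subadditive in $N+3$. It is therefore at least $N+3$ times its asymptotic slope $4T\chi_\infty$. This proves the lower bound in Eq. (4), with $C=(2+X_0)/4$.

Equation (4) can be averaged over any distribution of lengths. For random vacancies, the susceptibility per lattice site is $\chi=\rho^2\sum_{N\ge1}p^N\chi_N$ with $p=1-\rho$, and we obtain

$$-C\,\frac{\rho p}{T}\le\chi-(1-\rho^2)\chi_\infty\le\frac{\rho p}{4T}.\tag{13}$$

At low temperature one can do better by using the parity of $W$. Since $k\le(c^{2k}-1)/(c^2-1)$ for integers $k\ge0$, Eq. (9) gives

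$$\langle W_N\rangle\le2\,\frac{c\,\zeta^{N+1}-1}{c^2-1}\quad(N\text{ even}),\qquad \langle W_N\rangle\le1+2\,\frac{\zeta^{N+1}-1}{c^2-1}\quad(N\text{ odd}).$$

Moreover, $W_N\ge1$ for odd $N$. Let $\Gamma=\rho p/[4(1+p)]$ be the Curie constant of the odd pieces. Summing the geometric series, we find for every $h>0$ such that $p\zeta<1$

$$\Gamma\le T\chi\le\Gamma+\frac{\rho^2}{2\sinh^2(h/2T)}\left[\frac{p\zeta^2(1+c\,p\zeta)}{1-p^2\zeta^2}-\frac p\rho\right].\tag{14}$$

Like Eq. (1), this involves only the thermodynamics of the infinite chain. The field $h$ is a free parameter, which can be optimized at each temperature.

An explicit form follows if we replace $\zeta$ by its upper bound $e^{h^2/8JT}$ and choose $h$ so that this equals $p^{-1/2}$. Then $h/2T\ge\sqrt{\rho J/T}$, and the bracket equals $(\rho+c\sqrt p)/\rho\le(1+c)/\rho$. At every concentration and temperature, therefore,

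$$0\le T\chi-\Gamma\le\frac{\rho}{4\sinh^2\big(\frac12\sqrt{\rho J/T}\big)}.\tag{15}$$

The square root in Eq. (15) is the true behaviour. Let $\rho\le1/2$, so that $p\ge e^{-2\rho}$. Keep only the even pieces with $N\ge\sqrt{J/\rho T}$, and use $T\chi_N\ge\frac12{\rm Prob}(W_N\ge2)$. Equation (10) then gives

$$T\chi-\Gamma\ge\frac\rho4\exp\Big[-(C_0+2)\big(1+\sqrt{\rho J/T}\big)\Big].\tag{16}$$

We can now assess Eq. (1). For $\rho\le1/2$, Eq. (13) and $T\chi\ge\Gamma\ge\rho/12$ show that $\chi$ lies between two universal multiples of $\chi_\infty+\rho/T$. So does $\chi_{\rm MMB}$, since $x+e^{-x}\ge1$. Equation (1) is thus correct within a universal factor at all temperatures. However, it approaches its Curie law as $\exp(-{\rm const}\,\rho J/T)$, and this is excluded by Eq. (16).

The bounds also lead to an asymptotically exact replacement for Eq. (1). This last step uses one standard physical input. According to field theory [2,4], when $N\to\infty$ at fixed $NT$, the total $S^z$ is distributed with weights $t^{(S^z)^2}$, where $t=e^{-1/2u}$ and $u=NT\chi_\infty$. Here $\chi_\infty(0)=1/\pi^2J$ [14]. Conformal invariance has recently been proved for the square-lattice version of the loop model [15], but we know of no published proof of this law for the chain. Equations (3)–(16) do not depend on it.

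The product of the sums of these weights over integer and half-integer $S^z$ is $2t^{1/4}\prod_{n\ge1}(1-t^{2n})^4/(1-t^n)^2$. Its logarithmic derivative shows that the mean of $T\chi_N$ over the two parities tends to

$$F(u)=\frac18+\sum_{k\ge1}d_k\,e^{-k/2u},\qquad d_k=\sigma(k)-4\sigma(k/2).$$

Here $\sigma$ is the sum of divisors, taken to be zero for a non-integer argument. Set $y=T\chi_\infty(T)/\rho$ and $G(y)=\int_0^\infty e^{-x}F(xy)\,dx$. Integrating term by term, we define

$$\chi^*=\frac\rho T\,G(y)=\frac\rho T\Big[\frac18+\sum_{k\ge1}d_k\,z_kK_1(z_k)\Big],\qquad z_k=\sqrt{\frac{2k\rho}{T\chi_\infty}},\tag{17}$$

where $K_1$ is the modified Bessel function. *Given the above input, $\sup_{T>0}|\chi/\chi^*-1|\to0$ as $\rho\to0$.*

It is enough to check this along sequences on which $y$ has a limit in $[0,\infty]$. There are three cases.

- If $y\to\infty$, Eq. (13) gives $T\chi/\rho=(1-\rho^2)y+O(1)$. Also $G(y)=y+O(1)$, because $F(u)-u$ is bounded, by Poisson summation.
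- If $y\to0$, then $T/\rho J\to0$. Equation (15) gives $T\chi/\rho\to1/8$, which is the limit of $G$.
- Otherwise $T/\rho J$ has a finite nonzero limit, and the sum over $N$ tends to the integral defining $G$. The convergence is dominated, since $T\chi_N\le(N+1)\rho y+1/4$ by Eq. (4).

Let us return to NaV₂O₅. This compound is now known to open a spin gap near 34 K [16], so formulas for the uniform chain do not describe its Curie tail. Equation (3), on the other hand, holds for any pattern of antiferromagnetic nearest-neighbour couplings. Applied to the vacancies one at a time, it gives

$$\rho\ge4T\,(\chi-\chi_{\rm pure})\tag{18}$$

at every temperature. The vacancies may be placed in any way, provided that they leave the other couplings unchanged. For a fully dimerized chain with at most one vacancy per dimer, Eq. (18) becomes an equality as $T\to0$. Within a chain model, the tail that Ref. [1] assigned to 2.9% of defects therefore requires at least about half that concentration, whatever the dimerization.

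In conclusion, a vacancy in an antiferromagnetic spin 1/2 Heisenberg chain never adds more to the susceptibility than one free spin. For uniform couplings, this leads to proved bounds on finite and diluted chains at all lengths, concentrations and temperatures.

The bounds do not resolve the logarithmic corrections, so the expansion of Ref. [2] remains the more precise tool for fits within its range. We have not evaluated $C$ or $C_0$, and we have not included couplings across vacancies or between chains. It is natural to ask whether a vacancy can ever *lower* the susceptibility by more than $1/4T$. If it cannot, Eq. (4) holds with $C=1/4$.

---

[1] F. Mila, P. Millet and J. Bonvoisin, *Magnetic properties of NaV₂O₅, a one-dimensional spin 1/2 antiferromagnet with finite chains*, arXiv preprint (May 1996), Eq. (5).

[2] J. Sirker, N. Laflorencie, S. Fujimoto, S. Eggert and I. Affleck, Phys. Rev. Lett. **98**, 137205 (2007); J. Sirker et al., J. Stat. Mech. P02015 (2008), arXiv:0801.1201.

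[3] Q. Faure et al., arXiv:2610.34596.

[4] S. Eggert and I. Affleck, Phys. Rev. B **46**, 10866 (1992).

[5] S. Wessel and S. Haas, Phys. Rev. B **61**, 15262 (2000).

[6] S. Fujimoto and S. Eggert, Phys. Rev. Lett. **92**, 037206 (2004); A. Furusaki and T. Hikihara, Phys. Rev. B **69**, 094429 (2004).

[7] K. K. Kozlowski and B. Pozsgay, J. Stat. Mech. P05021 (2012); B. Pozsgay and O. Rákos, J. Stat. Mech. 113102 (2018).

[8] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[9] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[10] G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 2 and 3.

[11] A. Glazman and R. Peled, arXiv:1909.03436; H. Duminil-Copin, A. Karrila, I. Manolescu and M. Oulamara, arXiv:2012.13750; A. Glazman and P. Lammers, arXiv:2306.01527.

[12] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978). On an even ring, replacing each $S_i^zS_{i+1}^z$ by $\frac12(S_i^z+S_{i+1}^z-v)^2$ gives a partition function that is largest at $v=0$. The choice $v=h/2J$ gives the bound on $\zeta$ in Eq. (9).

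[13] H. Duminil-Copin, J.-H. Li and I. Manolescu, Electron. J. Probab. **23** (2018), arXiv:1711.02338.

[14] S. Eggert, I. Affleck and M. Takahashi, Phys. Rev. Lett. **73**, 332 (1994).

[15] E. Averous, H. Duminil-Copin, T. He, P. Lammers and I. Manolescu, arXiv:2610.07454 and arXiv:2610.08507.

[16] M. Isobe and Y. Ueda, J. Phys. Soc. Jpn. **65**, 1178 (1996); D. C. Johnston et al., Phys. Rev. B **61**, 9558 (2000).
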